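\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\textbf{Location of eigenvalues of non-self-adjoint perturbations\\ of periodic Dirac and Schr\"odinger operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
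\maketitle

\begin{abstract}
\noindent
We locate the eigenvalues, embedded ones included, that complex $L^p$-potentials create near the bands of a periodic operator. For planar Dirac and Schr\"odinger operators with smooth periodic coefficients we prove that, apart from discrete sets of coupling constants and energies, all inflection points of the Fermi curves are ordinary. Consequently, small potentials of class $L^{4/3}$ create eigenvalues only near a discrete set of thresholds, and the exponent $4/3$ is optimal. Without excluding any coupling constant, we find an exponent $p>1$ valid in all bands at once, and spectral enclosures of optimal order for every $p$. A qualitative version holds for periodic Schr\"odinger operators and lattice operators in all dimensions $d\geq2$.
\end{abstract}

\section{Introduction}

\subsection{Motivation and state of the art}

How large must a complex potential be to create a prescribed eigenvalue? For free operators on the line, sharp answers were given in \cite{AAD} (Schr\"odinger) and \cite{CLT} (Dirac). Cassano, Ibrogimov, Krej\v{c}i\v{r}\'{\i}k and \v{S}tampach \cite{CIKS} studied the discrete Dirac operator, which is a two-periodic Jacobi matrix and thus a model of a one-dimensional crystal. They showed that a small $\ell^1$-potential creates eigenvalues only near the four band edges, whereas their enclosures for $p>1$ contain the whole bands. One-dimensional periodic differential operators are treated in \cite{GK,JS}.

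In dimension $d\geq2$ the continuous spectrum is more robust. For free operators, the curvature of the sphere protects it against small $L^p$-potentials up to $p=(d+1)/2$, see \cite{Frank,Cuenin}, and no further \cite{BC}. In a crystal the sphere is replaced by the Fermi surface, which is not explicit and may have flat points and self-intersections. The limiting absorption principle in weighted $L^2$-spaces holds regardless of this, outside a discrete set of energies \cite{GN}. The $L^p$-estimates known to us, however, are conditional. Mandel \cite{Mandel} assumes a compact Fermi surface of positive Gaussian curvature, and verifies this for small separable planar potentials at low energies. Taira \cite{Taira} treats Fourier multipliers under a hypothesis on the Fourier decay of the surface measure.

In this paper we dispense with such assumptions for Dirac and Schr\"odinger operators in the plane, and we find the critical exponent. The main point is that a degenerate flat point cannot escape to infinity along the \emph{complex} Fermi curve. The coupling constants and energies for which such a point exists therefore form an analytic set, and a look at the free operator shows that this set is proper.

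The general shape of the complex Fermi curve at infinity is classical \cite{Krichever,FKT,Taimanov,Oliveira}. The use of complex quasimomenta to exclude a degeneracy goes back to Thomas \cite{Thomas}; see \cite{FK} for an application to band edges. What we add is control of the contact of the curve with all lines, and the continuation argument built on it.

\subsection{Mathematical model}

Let $\Gamma\subset\RR^2$ be a lattice, $\Gamma^*:=\{n\mid n\cdot\Gamma\subset2\pi\ZZ\}$ and $\TT:=\RR^2/\Gamma$. We write $\langle f\rangle$ for the mean of $f$ over $\TT$. Let $A=(A_1,A_2)$, $q$ and $M$ be real, smooth and periodic, and let $M_0\in\RR$. A gauge transformation allows us to assume $\langle A\rangle=0$. With $D:=-\ii\nabla$, $\Pi:=D+tA$, the Pauli matrices $\sigma_j$ and a coupling constant $t\in\RR$, we consider
\begin{align}
H_t&:=\sigma_1\Pi_1+\sigma_2\Pi_2+(M_0+tM)\sigma_3+tq &&\text{in } L^2(\RR^2,\CC^2),\tag{D}\label{D}\\
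H_t&:=\Pi_1^2+\Pi_2^2+tq &&\text{in } L^2(\RR^2).\tag{S}\label{S}
\end{align}
When $t$ is fixed we write $H:=H_t$ and $R(z):=(H-z)^{-1}$. The operator $H$ is the direct integral of the operators $H(\xi)$ on $\TT$ obtained by replacing $D$ with $D+\xi$; see \cite{Kuchment}.

We call $\la\in\sigma(H)$ \emph{regular} if the following holds near every $\xi\in\RR^2$ with $\la\in\sigma(H(\xi))$. The eigenvalues of $H(\cdot)$ close to $\la$ and their orthonormal eigenvectors can be chosen real-analytic, and these eigenvalue \emph{branches} $E$ have non-zero gradients. The Fermi curve is then a union of analytic arcs $\{E=\la\}$, which may cross. We set
\[
\kappa(\la):=\sup\ \ord_{s=0}\bigl(E(\xi+s\tau)-\la\bigr),
\]
where the supremum is over all branches, all $\xi$ with $E(\xi)=\la$ and all $\tau\in\RR^2\setminus\{0\}$. Thus $\kappa(\la)=2$ means that the curvature never vanishes, and $\kappa(\la)\leq3$ means that all its zeros are simple.

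We perturb $H$ by a complex, possibly matrix-valued, potential $V$ and denote by $|V(x)|$ its operator norm. We assume $V$ bounded, so that $H+V$ is defined on the domain of $H$, but no estimate depends on $\|V\|_\infty$. For $1<p<\infty$ put
\[
\|V\|_{(p)}:=\|V\|_p+\|V\|_{\max\{p,2\}}\quad\text{in case \eqref{D}},\qquad
\|V\|_{(p)}:=\|V\|_p\quad\text{in case \eqref{S}}.
\]
The additional term for the Dirac operator only controls local singularities. A subset of $\RR$ is called \emph{discrete} if it has no accumulation point in $\RR$.

\subsection{Main results}

The first theorem describes the Fermi curves.

\begin{Theorem}\label{thm:fermi}
Let $H_t$ be given by \eqref{D} or \eqref{S}.
\begin{itemize}
\item[(i)] For every $t\in\RR$ there are an integer $\kappa_*$ and a discrete set $\cT\subset\RR$ such that all energies in $\sigma(H_t)\setminus\cT$ are regular, and on this set $\kappa$ is locally constant and $\kappa\leq\kappa_*$.
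\item[(ii)] There is a discrete set $\Theta\subset\RR$ with $0\notin\Theta$ such that one can take $\kappa_*=3$ for every $t\notin\Theta$.
\end{itemize}
\end{Theorem}

Note that $\kappa_*$ does not depend on the energy, and that no smallness of $t$ is required. We call the points of $\cT$ \emph{thresholds}. They include the edges of the spectrum. For a compact interval $I\subset\sigma(H)\setminus\cT$ we define
\[
p_c:=1+\frac1{\kappa(I)},\qquad \mathcal S_I:=\{z\in\CC\mid \Re z\in I,\ |\Im z|\leq1\}.
\]

\begin{Theorem}\label{thm:bound}
Let $t\in\RR$, let $I\subset\sigma(H)\setminus\cT$ be a compact interval and let $1<p<\infty$. There is $C>0$ such that every eigenvalue $z\in\mathcal S_I$ of $H+V$ satisfies
\begin{equation}\label{main}
|\Im z|^{(1-p_c/p)_+}\leq C\,\|V\|_{(p)} .
\end{equation}
For $p\leq p_c$ the left-hand side is understood as $1$, also for real $z$.
\end{Theorem}

For $t\notin\Theta$ the critical exponent $p_c$ takes only the values $4/3$ and $3/2$. This gives a planar counterpart of \cite[Thm.~1 and Cor.~1]{CIKS}.

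\begin{Corollary}\label{cor}
Let $t\notin\Theta$. Every compact subset of $\CC\setminus\cT$ is free of eigenvalues of $H+V$, embedded or not, provided that $\|V\|_{(4/3)}$ is small enough. For arbitrary $t$ the same is true with $4/3$ replaced by $1+1/\kappa_*$.
\end{Corollary}

To show optimality we use time-reversal symmetry. It is present in \eqref{S} if $A=0$. It is always present for $H\oplus\overline H$, where $\overline H$ is the complex conjugate operator; in case \eqref{D} this is the usual two-valley model of graphene. Theorem~\ref{thm:bound} holds for $H\oplus\overline H$ with the same proof.

\begin{Theorem}\label{thm:optimal}
\begin{itemize}
\item[(i)] Let $I$ and $p$ be as in Theorem~\ref{thm:bound}. Let $\mathbf H:=H\oplus\overline H$, or let $\mathbf H:=H$ in case \eqref{S} with $A=0$. There is $C>0$ such that every $z\in\mathcal S_I\setminus\RR$ is an eigenvalue of $\mathbf H+V$ for some bounded, compactly supported $V$ with
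\[
\|V\|_{(p)}\leq C\,|\Im z|^{(1-p_c/p)_+}.
\]
\item[(ii)] Let $A=0$, $M=0$ and let $q$ be non-constant. For all sufficiently small $t\neq0$ there is an interval $I$ with $p_c=4/3$.
\end{itemize}
\end{Theorem}

Hence the smallest norm of a potential creating the eigenvalue $z$ is comparable to $|\Im z|^{(1-p_c/p)_+}$, and the exponent $4/3$ in Corollary~\ref{cor} cannot be increased. In particular, an arbitrarily weak periodic potential lowers the exponent $3/2$ of the free operator.

The last theorem concerns all dimensions and includes discrete operators.

\begin{Theorem}\label{thm:alld}
Let $d\geq2$, and let $H$ be one of the following.
\begin{itemize}
\item[(a)] The operator $-\Delta+q$ in $L^2(\RR^d)$, where $q$ is real, smooth and periodic with respect to some lattice.
\item[(b)] A self-adjoint, translation-invariant operator of finite range in $\ell^2(\ZZ^d,\CC^N)$ such that only finitely many of its Fermi surfaces $\{\xi\mid\la\in\sigma(H(\xi))\}$ contain an open piece of a hyperplane.
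\end{itemize}
There is a discrete set $\cT\subset\RR$ with the following property. For every compact interval $I\subset\RR\setminus\cT$ there are $p>1$ and $c>0$ such that $H+V$ has no eigenvalue in $\mathcal S_I$ if $\|V\|_p+\|V\|_d\leq c$.
\end{Theorem}

\begin{Remark}
The hypothesis in (b) rules out arrays of decoupled chains. It is satisfied by the $d$-dimensional version of the operator in \cite{CIKS}, with bands $\pm(M_0^2+2d-2\sum_j\cos\xi_j)^{1/2}$. Indeed, $\sum_j\cos\xi_j$ can be constant on a hyperplane only if the constant is zero.
\end{Remark}

\begin{Remark}
We do not know whether $\Theta$ is always empty. We do not track the constants as $I$ approaches $\cT$ or infinity. For $d\geq3$ we do not determine the optimal exponent.
\end{Remark}

\subsection{Organization of the paper}

Section~\ref{sec:curve} contains the analysis of the complex Fermi curve. Sections~\ref{sec:res} and~\ref{sec:BS} provide the resolvent estimate and the Birman--Schwinger principle. Theorems~\ref{thm:fermi}, \ref{thm:bound} and~\ref{thm:alld} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:optimal} in Section~\ref{sec:opt}.

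\section{The complex Fermi curve}\label{sec:curve}

In this section $t,\la\in\CC$, $k\in\CC^2$ and $\tau\in\CC^2\setminus\{0\}$. For $l\geq1$ consider the polynomials $\psi(s)$ of degree less than $l$, with smooth periodic coefficients, that satisfy
\begin{equation}\label{formal}
\bigl(H_t(k+s\tau)-\la\bigr)\psi(s)=O(s^l).
\end{equation}
Let $\ord(t,\la,k,\tau)\in\{0,1,\dots,\infty\}$ be the supremum over $l$ of the dimensions of these spaces.

The operators $H_t(k)-\la$ form a holomorphic Fredholm family of index zero. Near any point, a Schur complement reduces \eqref{formal} to the same problem for a holomorphic square matrix; by elliptic regularity it does not matter in which Sobolev space this is done. Let $F(t,\la,k)$ be the determinant of that matrix. The Smith normal form over $\CC[[s]]$ shows that
\begin{equation}\label{det}
\ord(t,\la,k,\tau)=\ord_{s=0}F(t,\la,k+s\tau),
\end{equation}
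whichever reduction is used. This has two consequences. First,
\[
Z_l:=\{(t,\la,k,[\tau])\mid\ord(t,\la,k,\tau)\geq l\}
\]
is a closed analytic subset of $\CC^2\times(\CC^2/\Gamma^*)\times\mathbb P^1(\CC)$. Second, at a regular energy we may take $F=\prod_j(E_j-\la)$, so that
\begin{equation}\label{kappaord}
\kappa(\la)\leq\sup_{k,\tau}\ \ord(t,\la,k,\tau).
\end{equation}

Both \eqref{D} and \eqref{S} can be brought to one normal form. For a vector $v$ write $v_\pm:=v_1\pm\ii v_2$. The equation $(H_t(k)-\la)\psi=0$ is equivalent to
\[
(\Pi_++k_+)\psi_1=a_0\psi_2,\qquad(\Pi_-+k_-)\psi_2=b_0\psi_1.
\]
In case \eqref{D}, $a_0=\la-tq+M_0+tM$ and $b_0=\la-tq-M_0-tM$. In case \eqref{S}, $\psi_1=\psi$, $a_0=1$ and $b_0=\la-tq+t(\partial_1A_2-\partial_2A_1)$. Since $\langle A\rangle=0$, there are smooth periodic $\phi_\pm$ with $D_\pm\phi_\pm=A_\pm$. After multiplying $\psi_1$ by $e^{t\phi_+}$ and $\psi_2$ by $e^{t\phi_-}$, the system reads
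\begin{equation}\label{system}
(D_++k_+)\psi_1=a\psi_2,\qquad(D_-+k_-)\psi_2=b\psi_1,
\end{equation}
where $a:=a_0e^{t(\phi_+-\phi_-)}$ and $b:=b_0e^{t(\phi_--\phi_+)}$. These steps preserve the dimensions in \eqref{formal}. We set
\[
\mu(t,\la):=\langle ab\rangle=
\begin{cases}
\langle(\la-tq)^2-(M_0+tM)^2\rangle&\text{in case \eqref{D}},\\
\la-t\langle q\rangle&\text{in case \eqref{S}},
\end{cases}
\]
and $\Omega:=\{(t,\la)\in\CC^2\mid\mu\neq0\}$. The set $\Omega$ and its slices $\Omega_t:=\{\la\mid(t,\la)\in\Omega\}$ are connected.

The next lemma is the heart of the paper.

\begin{Lemma}\label{lem:infinity}
For every compact subset of $\Omega$ there is $\varrho>0$ such that $\ord(t,\la,k,\tau)\leq3$ for all $(t,\la)$ in this subset, all $k$ with $|\Im k|\geq\varrho$ and all $\tau$.
\end{Lemma}

\begin{proof}
All constants below are uniform on the compact set, on which $|\mu|$ is bounded from below and $a,b$ are bounded in $C^\infty$. Let $e_n(x):=e^{\ii n\cdot x}$, so that $D_\pm e_n=n_\pm e_n$.

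\emph{Step 1: reduction to two modes.}
Fix a point $k^0$. After a translation by $\Gamma^*$ we may assume that $|k^0_+|\leq|k^0_++n_+|$ for all $n\in\Gamma^*$. Choose $\nu\in\Gamma^*$ minimising $|k^0_-+\nu_-|$. Since $|k_+-\overline{k_-}|=2|\Im k|$, we have $|\nu|=2|\Im k^0|+O(1)$, so $|\nu|$ is large.

Let $k$ vary in the bidisc $|k_\pm-k_\pm^0|\leq\frac14\min_{n\neq0}|n|$, and use the bounded coordinates $u:=k_+$ and $v:=k_-+\nu_-$. On the bidisc, $|k_-|=|\nu|+O(1)$ and
\[
|n_++k_+|\geq\tfrac14|n|\quad(n\neq0),\qquad|n_-+k_-|\geq\tfrac14|n-\nu|\quad(n\neq\nu).
\]
Let $R_+$ be the inverse of $D_++k_+$ on the complement of $e_0$, and $R_-$ the inverse of $D_-+k_-$ on the complement of $e_\nu$, both extended by zero. Note that $R_+$ depends only on $u$.

We have $|\nu|\leq(1+|n|)(1+|n-n'|)(1+|n'-\nu|)$. Hence the matrix entries of $R_+aR_-$ are bounded by $C|\nu|^{-1}(1+|n-n'|)\,|\hat a(n-n')|$. By Schur's test, $S:=R_+aR_-b$ has norm $O(|\nu|^{-1})$ in the Sobolev space $H^8(\TT)$. Conjugation by $e_\nu$ interchanges the roles of the two equations in \eqref{system}. So the same bound holds for $S':=R_-bR_+a$ in $e_\nu H^8(\TT)$.

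We may therefore eliminate from \eqref{system} everything but the coefficient of $e_0$ in $\psi_1$ and that of $e_\nu$ in $\psi_2$. The resulting determinant is
\begin{equation}\label{F}
F=(u-\alpha)(v-\alpha')-\gamma\gamma',
\end{equation}
where
\begin{align*}
\alpha&:=\bigl(e_0,aR_-b(1-S)^{-1}e_0\bigr),&\gamma&:=\bigl(e_\nu,b(1-S)^{-1}e_0\bigr),\\
\alpha'&:=\bigl(e_\nu,bR_+a(1-S')^{-1}e_\nu\bigr),&\gamma'&:=\bigl(e_0,a(1-S')^{-1}e_\nu\bigr).
\end{align*}
These functions are holomorphic on the bidisc. Since $(1-S)^{-1}e_0$ is bounded in $H^8$, we have $\gamma=O(|\nu|^{-8})$, and likewise $\gamma'=O(|\nu|^{-8})$.

\emph{Step 2: expansion of $\alpha$.}
As an operator from $H^{j+4}$ to $H^j$, for any fixed $j$,
\[
R_-=k_-^{-1}-D_-k_-^{-2}+D_-^2k_-^{-3}+O(|\nu|^{-4}).
\]
For the modes $|n|\leq|k_-|/2$ this is the geometric series. For the other modes each term is $O(|n|^4|\nu|^{-4})$.

Insert $(1-S)^{-1}=1+S+S^2+S^3(1-S)^{-1}$ into $\alpha$. The last term contributes $O(|\nu|^{-4})$, because $\|R_-\|_{H^4\to L^2}=O(|\nu|^{-1})$. Expanding each $R_-$ in the other three terms, we obtain
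\[
\alpha=\frac{\mu}{k_-}+\frac{c_2(u)}{k_-^2}+\frac{c_3(u)}{k_-^3}+O(|\nu|^{-4})
\]
uniformly on the bidisc, with bounded holomorphic $c_2,c_3$. By Cauchy's estimates, at the centre $k^0$,
\begin{equation}\label{alpha}
\alpha_u,\ \alpha_v,\ \alpha_{uu}=O(|\nu|^{-2}),\qquad\alpha_{uv}=O(|\nu|^{-3}),\qquad\alpha_{vv}=\frac{2\mu}{k_-^3}+O(|\nu|^{-4}).
\end{equation}
By symmetry, $\alpha'$ satisfies the same with $u,v$ interchanged and $k_-$ replaced by $k_++\nu_+$.

\emph{Step 3: restriction to a line.}
By scaling and symmetry we may assume $|\tau_+|\leq|\tau_-|=1$. Let $f=\sum f_js^j$ and $g=\sum g_js^j$ be the restrictions of $u-\alpha$ and $v-\alpha'$ to the line $k^0+s\tau$. The coefficients with $j\leq3$ are bounded, and $|g_1|\geq1/2$ by \eqref{alpha} for $\alpha'$.

Suppose that $F$ vanishes to order at least $4$ along the line, and put $\eps:=|\nu|^{-4}$. By \eqref{F} and Cauchy's estimates for $\gamma\gamma'$, the four numbers
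\[
f_0g_0,\qquad f_0g_1+f_1g_0,\qquad f_0g_2+f_1g_1+f_2g_0,\qquad f_0g_3+f_1g_2+f_2g_1+f_3g_0
\]
are $O(\eps^4)$. If $|g_0|\leq\eps$, the last three give successively $f_0,f_1,f_2=O(\eps)$. If $|g_0|>\eps$, the first three give $f_0=O(\eps^3)$, $f_1=O(\eps^2)$ and $f_2=O(\eps)$. In both cases $f_1,f_2=O(|\nu|^{-4})$.

Now $f_1=\tau_++O(|\nu|^{-2})$, so $\tau_+=O(|\nu|^{-2})$. Then \eqref{alpha} gives
\[
f_2=-\tfrac12\bigl(\alpha_{vv}\tau_-^2+2\alpha_{uv}\tau_+\tau_-+\alpha_{uu}\tau_+^2\bigr)=-\frac{\mu\,\tau_-^2}{k_-^3}+O(|\nu|^{-4}).
\]
For large $|\nu|$ this contradicts $f_2=O(|\nu|^{-4})$.
\end{proof}

\begin{Lemma}\label{lem:free}
If $\mu=\mu(0,\la)\notin\RR$, then $\ord(0,\la,k,\tau)\leq3$ for all $k$ and $\tau$.
\end{Lemma}

\begin{proof}
Here $F$ is the product of the functions $(k+n)\cdot(k+n)-\mu$ that vanish at the given point $k$. If there is any such function, then $\Im k\neq0$. The real and imaginary parts of the equation confine $n$ to the intersection of a circle with a line, so there are at most two factors.

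Along $k+s\tau$ a factor equals $2s\,\tau\cdot(k+n)+s^2\,\tau\cdot\tau$. It is not identically zero, for otherwise $k+n\in\CC\tau$ and $\mu=0$. If two factors had double zeros, then $k+n$ and $k+n'$ would be proportional and have the same non-zero square. Then $k+n'=-(k+n)$ and $k$ would be real. Hence the total order is at most $2+1$.
\end{proof}

\section{The unperturbed resolvent}\label{sec:res}

The following multiplier estimate is of a standard type; cf.\ \cite{Cuenin,Taira}. We include the short proof. Here $r'$ is the exponent dual to $r$.

\begin{Lemma}\label{lem:mult}
Let $E$ be real-analytic near $\xi^0\in\RR^2$ with $\nabla E(\xi^0)\neq0$. Assume that its level curve through $\xi^0$ has contact of order at most $\kappa$ with the tangent line there. Then $\xi^0$ has a neighbourhood $U$ such that, for $2\kappa+2\leq r<\infty$,
\[
\sup_{z\notin\RR}\bigl\|f(D)(E(D)-z)^{-1}\bigr\|_{L^{r'}\to L^r}\leq C_r\|f\|_{C^3},\qquad f\in C_c^\infty(U).
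\]
\end{Lemma}

\begin{proof}
A matrix element between Schwartz functions is the Cauchy transform of a smooth compactly supported function. By the maximum principle it suffices to treat $z=\la\pm\ii0$. If $U$ is small and $\la$ is not close to $E(\xi^0)$, the kernel is bounded by $C\|f\|_{C^3}(1+|x|)^{-3}$ and the claim is clear.

For $\la$ close to $E(\xi^0)$, rotate the coordinates so that $\nabla E(\xi^0)$ points in the direction of $\xi_2$. Then $E(\xi)-\la=e(\xi,\la)(\xi_2-\phi(\xi_1,\la))$ with $e>0$, and $|\partial_1^l\phi|\geq c$ for some $2\leq l\leq\kappa$. The Fourier transform of $(\xi_2\mp\ii0)^{-1}$ is bounded. Hence integration in $\xi_2$ gives the kernel
\[
\int e^{\ii x_1\xi_1+\ii x_2\phi(\xi_1,\la)}g(\xi_1,x_2)\,d\xi_1,\qquad|g|+|\partial_{\xi_1}g|\leq C\|f\|_{C^3}.
\]
For fixed $x_2$, convolution with this kernel in the variable $x_1$ is bounded in $L^2(\RR)$. By van der Corput's lemma \cite[Ch.~VIII]{Stein}, it has norm $O((1+|x_2|)^{-1/\kappa})$ from $L^1$ to $L^\infty$. By interpolation its norm from $L^{r'}$ to $L^r$ is $O(|x_2|^{-2/r})$, because $(1-2/r)/\kappa\geq2/r$. The Hardy--Littlewood--Sobolev inequality in $x_2$ completes the proof.
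\end{proof}

\begin{Lemma}\label{lem:res}
Let $\chi\in C_c^\infty(\RR)$, and assume that every $\la\in\supp\chi$ is a regular energy with $\kappa(\la)\leq\kappa$. Let $p_c=1+1/\kappa$, $1<p<\infty$ and $r=2p/(p-1)$. Then
\[
\|\chi(H)R(z)\|_{L^{r'}\to L^r}\leq C|\Im z|^{-(1-p_c/p)_+},\qquad z\notin\RR.
\]
\end{Lemma}

\begin{proof}
Use a fine partition of unity on $\RR^2/\Gamma^*$. Then $\chi(H)R(z)$ is a finite sum of operators with kernels
\[
\int\frac{\rho(\xi)\,e^{\ii(x-y)\cdot\xi}\,w(x,\xi)w(y,\xi)^*}{E(\xi)-z}\,d\xi.
\]
Here $E$ is a branch, $w$ is the corresponding eigenvector, and $\rho$ is smooth and supported in a neighbourhood as in Lemma~\ref{lem:mult}.

By elliptic regularity, $w(x,\xi)=\sum_nw_n(\xi)e_n(x)$, where the $C^3$-norms of $w_n$ on $\supp\rho$ decay rapidly in $n$. So our operator is a constant times
\[
\sum_{n,n'}e_n\,(\rho w_nw_{n'}^*)(D)\,(E(D)-z)^{-1}e_{-n'}.
\]
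Lemma~\ref{lem:mult} gives the claim for $r\geq2\kappa+2$, that is, for $p\leq p_c$. For $p>p_c$ we interpolate with the bound $C|\Im z|^{-1}$ in $L^2$.
\end{proof}

\section{The Birman--Schwinger principle}\label{sec:BS}

Put $W:=|V|^{1/2}$, a scalar function, and $K(z):=WR(z)W$. We need the one-sided principle that covers embedded eigenvalues, in the spirit of \cite{FKV} and \cite[Lem.~2]{CIKS}. It holds for any self-adjoint $H$.

\begin{Lemma}\label{lem:BS}
If $z\in\sigma_{\rm p}(H+V)\setminus\sigma_{\rm p}(H)$, then $\liminf_{\eps\to0^+}\|K(z+\ii\eps)\|\geq1$.
\end{Lemma}

\begin{proof}
Let $(H+V)\psi=z\psi$ with $\psi\neq0$. Then $W\psi\neq0$, since $z\notin\sigma_{\rm p}(H)$. We have
\[
\psi=-R(z+\ii\eps)V\psi-\ii\eps R(z+\ii\eps)\psi,
\]
and the last term tends to zero by the spectral theorem. Write $V=WUW$ with $\|U\|\leq1$ and multiply by $W$. This gives $\|W\psi\|\leq\|K(z+\ii\eps)\|\,\|W\psi\|+o(1)$.
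\end{proof}

\section{Proofs}\label{sec:proofs}

``Subanalytic'' will mean globally subanalytic. We use the following facts from \cite{DM}. The class is closed under Boolean operations, projections, closures and differentiation, and it admits decompositions into finitely many analytic cells. In particular, subanalytic subsets of $\RR$ are finite unions of points and intervals. The number of components of the members of a subanalytic family is bounded. A positive subanalytic function of $\eps$ is asymptotic to a multiple of a power of $\eps$ as $\eps\to0^+$.

\subsection{Proof of Theorem~\ref{thm:fermi}}

\emph{Step 1: complex parameters.}
Let $l\geq4$. By Lemma~\ref{lem:infinity}, the part of $Z_l$ lying over a compact subset of $\Omega$ is compact. Remmert's proper mapping theorem \cite{GR} says that the image of an analytic set under a proper holomorphic map is analytic. Hence
\[
B_l:=\{(t,\la)\in\Omega\mid\ord(t,\la,k,\tau)\geq l\text{ for some }k,\tau\}
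\]
is an analytic subset of $\Omega$. In particular, each slice $\{\la\mid(t,\la)\in B_l\}$ is either countable or all of $\Omega_t$.

Fix $t$ and some $\la_0\in\Omega_t$. The order is finite at every $(t,\la_0,k,\tau)$. Otherwise, by the analytic Fredholm theorem, it would be infinite at all points of the complex line $k+\CC\tau$. As $\Im k$ is unbounded on that line, this contradicts Lemma~\ref{lem:infinity}. The fibres of $Z_l$ over $(t,\la_0)$, $l\geq4$, are thus decreasing compact sets with empty intersection. So $(t,\la_0)\notin B_{\kappa_*+1}$ for some $\kappa_*\geq3$, and the slice of $B_{\kappa_*+1}$ at $t$ is countable.

By Lemma~\ref{lem:free}, the slice of $B_4$ at $t=0$ is not all of $\Omega_0$. Since $\Omega$ is connected, near each point of $\Omega$ the set $B_4$ is contained in the zero set of a holomorphic function $\Phi\not\equiv0$. We can have $\Phi(t,\cdot)\equiv0$ only for isolated $t$. Therefore
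\[
\Theta:=\{t\in\RR\mid\{t\}\times\Omega_t\subset B_4\}
\]
is discrete, and $0\notin\Theta$. For $t\notin\Theta$ we can take $\kappa_*=3$.

In view of \eqref{kappaord}, in all cases $\kappa(\la)\leq\kappa_*$ for all but countably many regular energies.

\emph{Step 2: analytic branches.}
Fix $t\in\RR$ and a bounded interval $J$. Near any $\xi^0$, the part of $H(\xi)$ with spectrum in a suitable interval containing $\overline J$ is represented by a real-analytic Hermitian matrix $h(\xi)$. Let $\Delta$ be the first generalised discriminant of its characteristic polynomial that is not identically zero.

A reduced plane analytic curve has isolated singularities. So, at each point of a punctured neighbourhood of $\xi^0$, the function $\Delta$ is a non-vanishing function times a power of a real local coordinate. By \cite[Thms.~2.5 and~4.2]{PR}, an analytic normal matrix whose discriminant $\Delta$ is a monomial times a unit is diagonalised by an analytic unitary matrix.

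By compactness, analytic branches and eigenvectors therefore exist near all but finitely many $\xi\in\RR^2/\Gamma^*$. We put the eigenvalues in $J$ at these exceptional points into $\cT$.

\emph{Step 3: thresholds.}
The ordered eigenvalues of $h$ are subanalytic on small closed discs. Over the non-exceptional points, the set of $l$-jets of branches is the closure of the set of $l$-jets of the ordered eigenvalues at their points of analyticity. It is therefore subanalytic.

Consequently the set of critical values of branches in $J$ is subanalytic. It is null by Sard's theorem, hence finite, and we add it to $\cT$. All remaining energies in $\sigma(H)\cap J$ are regular.

Likewise, each set $\{\la\in J\mid\kappa(\la)\geq l\}$ is subanalytic. For $l=\kappa_*+1$ it is countable by Step~1, hence finite. We add to $\cT$ the boundary points of these sets for $l\leq\kappa_*+1$. Doing this for $J=[j,j+1]$, $j\in\ZZ$, yields the required discrete set.\qed

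\subsection{Proof of Theorem~\ref{thm:bound} and Corollary~\ref{cor}}

Regular energies are interior points of the spectrum. Choose $\chi\in C_c^\infty(\RR)$ equal to $1$ near $I$ and supported in the component of $\sigma(H)\setminus\cT$ containing $I$. By H\"older's inequality and Lemma~\ref{lem:res},
\[
\|W\chi(H)R(z)W\|\leq C|\Im z|^{-(1-p_c/p)_+}\|V\|_p.
\]
For $\Re z\in I$ the operators $(1+|H|)(1-\chi(H))R(z)$ are uniformly bounded. The domain of $|H|^{1/2}$ is $H^{1/2}(\RR^2)$ in case \eqref{D} and $H^1(\RR^2)$ in case \eqref{S}. The first space embeds into $L^r$ for $2\leq r\leq4$, and the second for $2\leq r<\infty$. Hence
\begin{equation}\label{nonres}
\|W(1-\chi(H))R(z)W\|\leq C\|V\|_{(p)}.
\end{equation}
A regular energy is not an eigenvalue of $H$, because its Fermi curve has measure zero. Thus Lemma~\ref{lem:BS} gives \eqref{main}.

For Corollary~\ref{cor}, note that $p_c\geq1+1/\kappa_*$ for every $I$. A compact subset of $\CC\setminus\cT$ is covered by finitely many sets $\mathcal S_I$ and a compact subset of the resolvent set. On the latter, \eqref{nonres} holds with $\chi=0$.\qed

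\subsection{Proof of Theorem~\ref{thm:alld}}

\emph{Step 1: there are no flat pieces.}
We first show that in case (a), too, the energies whose Fermi surface contains an open piece of a hyperplane form a discrete set. For $d=2$ this follows from Theorem~\ref{thm:fermi}.

Let $d\geq3$, and suppose that the Fermi surface at $\la$ contains an open piece of $\{\omega\cdot\xi=c\}$, where $|\omega|=1$. By analyticity, $H(k)-\la$ is non-invertible for all complex $k$ with $\omega\cdot k=c$.

For $x\in\RR^d$ let $x'$ be its component orthogonal to $\omega$. By Minkowski's theorem, for large $Q$ there is a period $\gamma$ with $0<|\gamma'|\leq Q$ and $|\omega\cdot\gamma|\leq C_0Q^{1-d}$. Choose a real $\xi$ with $\omega\cdot\xi=c$ and $\gamma\cdot\xi=\pi$, and put
\[
y:=Q^{d-1}/C_0,\qquad k:=\xi+\ii y\gamma'/|\gamma'|.
\]
For $n\in\Gamma^*$ we have $|\gamma\cdot(\xi+n)|\geq\pi$. If $|\xi+n|\leq2y$, then $|\gamma'\cdot(\xi+n)|\geq\pi-2$, so the imaginary part of $(k+n)\cdot(k+n)$ is at least $2y/Q$ in modulus. If $|\xi+n|>2y$, the real part is at least $3y^2$. Both bounds tend to infinity with $Q$. As in \cite{Thomas}, $H(k)-\la$ is then invertible by a Neumann series, which is a contradiction.

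\emph{Step 2: thresholds.}
We put the integers into $\cT$ and work in one open unit interval $J$ between them. Let $\mathcal B$ be a closed fundamental cell of the dual lattice. Let $E_1\leq\dots\leq E_L$ be the ordered band functions; in case (a) we take $L$ so large that $E_L>\sup J+1$. They are continuous and subanalytic on $\mathcal B$.

By cell decomposition there is a closed subanalytic set $\Sigma$ of dimension $d-1$, with $\partial\mathcal B\subset\Sigma\subset\mathcal B$, such that on each component of $\mathcal B\setminus\Sigma$ all $E_j$ are analytic and each of the following vanishes either identically or nowhere: $E_i-E_j$, $\nabla E_j$, and the second fundamental form of the level sets of a non-constant $E_j$. By Step~1 or by hypothesis, the second fundamental form does not vanish on a component where a non-constant $E_j$ takes values in $J$.

We add to $\cT$ two finite subsets of $J$. The first consists of the limits of $E_j(\xi_n)$ along sequences $\xi_n\notin\Sigma$ with $\nabla E_j(\xi_n)\to0$. It is finite because a subanalytic function on a bounded open set has finitely many such asymptotic critical values \cite{Kurdyka}. The second consists of the $\la$ for which some set $\Sigma\cap E_j^{-1}(\la)$ has dimension $d-1$.

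Let $\chi\in C_c^\infty(J\setminus\cT)$ equal $1$ near $I$. Then $|\nabla E_j|\geq c$ wherever $E_j\in\supp\chi$.

\emph{Step 3: area near $\Sigma$.}
Let $X_{\la,\eps}:=\{\xi\mid E_j(\xi)=\la,\ 0<\dist(\xi,\Sigma)\leq2\eps\}$. We claim that, for some $c>0$,
\begin{equation}\label{area}
\operatorname{area}(X_{\la,\eps})\leq C\eps^c,\qquad\la\in\supp\chi.
\end{equation}
Let $\varrho(\eps)$ be the supremum of the radii of $(d-1)$-dimensional balls contained in a projection of some $X_{\la,\eps}$, $\la\in\supp\chi$, onto a coordinate hyperplane. Then $\varrho(\eps)\to0$. Otherwise, by compactness, a projection of some $\Sigma\cap E_j^{-1}(\la)$ would contain a ball, which is excluded by Step~2. Being subanalytic, $\varrho(\eps)\leq C\eps^c$.

Each projection lies within distance $\varrho(\eps)$ of its own boundary. In a bounded subanalytic family of sets of codimension at least one, $\varrho$-neighbourhoods have measure $O(\varrho)$ uniformly \cite{YC}. So the projections have measure $O(\eps^c)$. The finite fibres of the projections have bounded cardinality, and \eqref{area} follows from the area formula.

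\emph{Step 4: decay of the Green function.}
Take a smooth partition of unity $\sum_\eps\rho_\eps=1$ on $\mathcal B\setminus\Sigma$, where $\eps$ runs over powers of $2$. We require $\eps/2\leq\dist(\cdot,\Sigma)\leq2\eps$ on $\supp\rho_\eps$ and $\partial^\beta\rho_\eps=O(\eps^{-|\beta|})$. Let $P_j(\xi;x,y)$ be the kernel of the eigenprojection of $E_j(\xi)$ divided by its rank. It is uniformly bounded, in case (a) by elliptic regularity. By the coarea formula, the kernel of $\chi(H)R(z)$ is a constant times
\[
\sum_{j,\eps}\int\frac{G_{j,\eps}(\la)}{\la-z}\,d\la,\qquad
G_{j,\eps}(\la):=\chi(\la)\int_{E_j=\la}e^{\ii(x-y)\cdot\xi}\rho_\eps(\xi)P_j(\xi;x,y)\,\frac{dS(\xi)}{|\nabla E_j|}.
\]

On $\supp\rho_\eps$, the non-zero differences $|E_i-E_j|$ and the norm of the second fundamental form are bounded from below by a positive subanalytic function of $\eps$, hence by a power of $\eps$. By the Riesz formula for $P_j$, any fixed number of derivatives of $E_j$ and $P_j$ is then bounded by a negative power of $\eps$ wherever $E_j\in J$. With $\ell:=1+|x-y|$ and some $N_0$, we obtain
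\[
|G_{j,\eps}|\leq C\eps^c,\qquad|G_{j,\eps}|\leq C\eps^{-N_0}\ell^{-1/2},\qquad|G_{j,\eps}'|\leq C\eps^{-N_0}\ell.
\]
The first bound is \eqref{area}, and the third follows by differentiation. For the second, cut the level set into pieces whose diameter is a large power of $\eps$. On each piece apply van der Corput's lemma in a direction of non-zero curvature if $x-y$ is nearly normal, and integrate by parts otherwise.

The first two bounds give $|G_{j,\eps}|\leq C(\eps/\ell)^{c_1}$ for some $c_1>0$. The Cauchy transform of $G\in C^1_c(J)$ is uniformly bounded by $C_\vartheta\|G\|_\infty^{1-\vartheta}\|G\|_{C^1}^\vartheta$ for any $\vartheta\in(0,1)$. Taking $\vartheta$ small and summing over $\eps$, we find $c_2>0$ such that
\[
|\chi(H)R(z)(x,y)|\leq C(1+|x-y|)^{-c_2},\qquad z\notin\RR.
\]

By Young's inequality, $\chi(H)R(z)$ is uniformly bounded from $L^{r'}$ to $L^r$ for large finite $r$. Hence $\|W\chi(H)R(z)W\|\leq C\|V\|_p$ for some $p>1$. As in \eqref{nonres}, $\|W(1-\chi(H))R(z)W\|\leq C\|V\|_d$ for $\Re z\in I$. The level sets at energies in $I$ are null, so $H$ has no eigenvalue in $I$. Lemma~\ref{lem:BS} completes the proof.\qed

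\section{Optimality}\label{sec:opt}

We use Knapp-type wave packets, as was done for $-\Delta$ in \cite{BC}. They are converted into exact eigenfunctions by the antilinear eigenvalue problem for complex symmetric operators; cf.\ \cite{PGP}.

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\,(i)]
Let $\la:=\Re z$, $\delta:=|\Im z|$ and $\kappa:=\kappa(I)$. For a bounded set $T\subset\RR^2$ put $K_T:=1_T(\mathbf H-z)^{-1}1_T$. This operator is compact, and $\|K_T\|\geq\|1_TR(z)1_T\|$.

\emph{Step 1.} For every $T$ with $K_T\neq0$ there is a potential $V$ with $z\in\sigma_{\rm p}(\mathbf H+V)$ and
\begin{equation}\label{takagi}
|V|\leq\|K_T\|^{-1}1_T.
\end{equation}
Let $\cC$ be complex conjugation if $\mathbf H=H$, and $\cC(\psi_1,\psi_2):=(\overline{\psi_2},\overline{\psi_1})$ otherwise. This antiunitary involution acts pointwise and commutes with $\mathbf H$. Thus $(\cC K_T)^2=K_T^*K_T$.

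Let $\sigma:=\|K_T\|$ and $K_T^*K_Tg=\sigma^2g$ with $g\neq0$. Put $f:=\sigma g+\cC K_Tg$, or $f:=\ii g$ if this vector vanishes. Then $f$ is supported in $T$ and $K_Tf=\sigma\cC f$. Define
\[
V(x):=-\frac{f(x)\,(\cC f)(x)^*}{\sigma|f(x)|^2}
\]
where $f(x)\neq0$, and $V(x):=0$ elsewhere. The function $\psi:=(\mathbf H-z)^{-1}f$ equals $\sigma\cC f$ on $T$. Hence $V\psi=-f$ and $(\mathbf H+V)\psi=z\psi$.

\emph{Step 2.} Let $T$ be the unit square and fix $0\neq\varphi\in C_c^\infty(T)$. From $1_TR(z)1_T(H-z)\varphi=\varphi$ we get $\|K_T\|\geq c$ uniformly in $z\in\mathcal S_I\setminus\RR$. By \eqref{takagi}, this settles the case $p\leq p_c$, and also the case of $\delta$ bounded away from zero.

\emph{Step 3.} Let $p>p_c$ and let $\delta$ be small. Choose a branch $E$ with eigenvector $w$, a point $\xi^0$ and a unit vector $\tau$ such that $E(\xi^0+s\tau)-\la=O(s^\kappa)$. By compactness, the branch can be taken from a finite list, so the constants below are uniform in $\la\in I$. For a fixed $0\neq\eta\in C_c^\infty(\RR^2)$ put
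\[
\varphi(x):=\int\eta\bigl(\delta^{-1/\kappa}(\xi-\xi^0)\cdot\tau,\ \delta^{-1}(\xi-\xi^0)\cdot\tau^\perp\bigr)\,e^{\ii x\cdot\xi}\,w(x,\xi)\,d\xi.
\]
Then $\|\varphi\|^2$ is comparable to $\delta^{p_c}$. On the support of the integrand $|E-\la|\leq C\delta$, so
\[
|\Im(\varphi,R(z)\varphi)|\geq c\,\delta^{-1}\|\varphi\|^2.
\]
Integration by parts gives $|\varphi(x)|\leq C\delta^{p_c}(1+\delta^{1/\kappa}|x\cdot\tau|+\delta|x\cdot\tau^\perp|)^{-2}$. Hence, for the rectangle
\[
T:=\{x\mid|x\cdot\tau|\leq L\delta^{-1/\kappa},\ |x\cdot\tau^\perp|\leq L\delta^{-1}\},
\]
we have $\|(1-1_T)\varphi\|\leq CL^{-1}\|\varphi\|$. Since $\|R(z)\|\leq\delta^{-1}$, a sufficiently large fixed $L$ yields $\|K_T\|\geq c/(2\delta)$. The area of $T$ is $4L^2\delta^{-p_c}$. So \eqref{takagi} gives $\|V\|_{(p)}\leq C\delta^{1-p_c/p}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}\,(ii)]
Let $e(\xi):=(M_0^2+|\xi|^2)^{1/2}$ in case \eqref{D} and $e(\xi):=|\xi|^2$ in case \eqref{S}. Choose $n\in\Gamma^*\setminus\{0\}$ with $\hat q(n)\neq0$. Choose $\xi^0\neq-n/2$ such that $|\xi^0+n|=|\xi^0|$ and $|\xi^0+n'|\neq|\xi^0|$ for all $n'\in\Gamma^*\setminus\{0,n\}$. Then $\la_0:=e(\xi^0)$ is a double eigenvalue of $H_0(\xi^0)$.

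For $(\xi,t)$ near $(\xi^0,0)$, the corresponding part of $H_t(\xi)$ is an analytic Hermitian $2\times2$ matrix $h(\xi,t)$ with $h(\xi,0)=\operatorname{diag}(e(\xi),e(\xi+n))$. Its off-diagonal entry is $t\beta(\xi,t)$ with $\beta$ analytic. By first-order perturbation theory, $|\beta(\xi^0,0)|$ equals $|\hat q(n)|$, multiplied in case \eqref{D} by the modulus of the scalar product of the two free spinors. This product is non-zero because $\xi^0+n\neq-\xi^0$.

Hence, for small $t\neq0$, the lower eigenvalue $E_t$ of $h$ is simple and analytic in a fixed neighbourhood of $\xi^0$. The derivative of $h$ in the direction $\xi^0+n/2$ is positive definite there. So, for $\la$ near $\la_0$, the arc $\{E_t=\la\}$ is an analytic graph over a fixed interval parallel to $n$.

As $(t,\la)\to(0,\la_0)$, these graphs converge uniformly to $\{\min(e(\xi),e(\xi+n))=\la_0\}$. This limit consists of two strictly concave arcs meeting in a convex corner, so it is neither convex nor concave. Therefore, for all $(t,\la)$ near $(0,\la_0)$ with $t\neq0$, the graph is neither convex nor concave, and its curvature vanishes somewhere.

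Small $t$ do not belong to $\Theta$. Thus $\kappa(\la)=3$ for all $\la\notin\cT$ near $\la_0$.
\end{proof}

\end{document}
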